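\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,allcolors=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\hu}{\mathsf{u}}
\newcommand{\hv}{\mathsf{v}}

\title[Andr\'e--Oort over finite fields]{A quantitative Andr\'e--Oort theorem for $Y(1)^n$ over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\renewcommand{\contentsname}{Capitvla}
\renewcommand{\refname}{\textsc{Bibliographia}}
\renewcommand{\abstractname}{Epitome}

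\begin{abstract}
We show that the special subvarieties of $Y(1)^n$ over a finite field can be recognised by counting endomorphism rings. In dimension $r$, the $\FF_q$-points of a special subvariety realise at most $q^{r/2+o(1)}$ tuples of CM orders, and those of any other subvariety realise at least $q^{r/2+\delta}$. This follows from a power-saving bound for the number of points with prescribed CM orders. Unless the subvariety is a product of curves, the bound holds for every choice of orders, uniformly in the characteristic. For a fixed non-special product of curves, it holds after discarding $O(q^{\varepsilon})$ of the roughly $q^{1/2}$ orders that occur over $\FF_q$.
\end{abstract}

\maketitle
\tableofcontents

\section{\textsc{Introdvctio}}

How many points of a variety $V\subseteq \A^n=Y(1)^n$ can have coordinates with prescribed complex multiplication (CM)? If there are many, must $V$ be defined by modular equations? Over $\mathbb{C}$, these questions are governed by the Andr\'e--Oort conjecture, proved by Andr\'e \cite{Andre} for $n=2$ and by Pila \cite{Pila} for all $n$: only special subvarieties contain a Zariski dense set of CM points.

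Over an algebraic closure $F$ of $\FF_p$, density carries no information, because every ordinary elliptic curve has CM. Two substitutes have been found for plane curves. Edixhoven and Richard \cite{ER} showed, under GRH, that a curve containing the reductions of infinitely many \emph{full Galois orbits} of CM points is special; see \cite{Richard} for a version with varying $p$. Campagna and Dill \cite{CD} showed that a curve is the graph of a power of Frobenius, or its transpose, if the two coordinates have the same endomorphism ring at \emph{all but finitely many} points. In the first case the points are permuted by a class group, and in the second they fill the curve. In this article we work in every dimension and assume nothing about the points except their number.

Let $\DD$ be the set of negative discriminants $D$ with Kronecker symbol $(\frac{D}{p})=1$. For $D\in\DD$, let $\Sigma_D\subseteq F$ be the set of $j$-invariants of elliptic curves whose endomorphism ring is the order $\mathcal{O}_D$ of discriminant $D$. It consists of the $h(D)$ roots of the Hilbert class polynomial $H_D$. We call a product $\Sigma_{D_1}\times\dots\times\Sigma_{D_n}$ a \emph{CM box}. For a power $q$ of $p$, put $\DD(q)=\{D\in\DD:\Sigma_D\subseteq\FF_q\}$. The sets $\Sigma_D$ with $D\in\DD(q)$ divide the ordinary $j$-invariants in $\FF_q$ into $q^{1/2+o(1)}$ classes, each of size at most $q^{1/2+o(1)}$.

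Constant coordinates can simply be deleted, so by a \emph{subvariety} of $\A^n_F$ we mean an integral closed subvariety on which no coordinate is constant. It is a \emph{product of curves} if it is a product of integral curves in spaces $\A^{n_i}_F$, up to permuting the coordinates. It is \emph{special} if, moreover, any two coordinates belonging to the same factor are related by a modular polynomial $\Phi_N$. We allow $p\mid N$, so graphs of Frobenius are special. Our first result is the following analogue of the theorems of Andr\'e and Pila.

\begin{thm}\label{thm:AO}
There is an absolute constant $\delta>0$ with the following property. Let $V\subseteq\A^n_F$ be a subvariety of dimension $r$ and degree $d$, defined over $\FF_q$, and let $\mathcal{N}(V,q)$ be the number of CM boxes that meet $V(\FF_q)$.
\begin{enumerate}
\item If $V$ is special, then $\mathcal{N}(V,q)\ll_{n,d,\varepsilon}q^{r/2+\varepsilon}$ for every $\varepsilon>0$.
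\item If $V$ is not special, then $\mathcal{N}(V,q)\geq q^{r/2+\delta}$ as soon as $q$ is large in terms of $n$ and $d$.
\end{enumerate}
\end{thm}

No constant here depends on $p$, so prime fields are included. The theorem is an average of a finer statement about single boxes. A box whose sides have at most $R$ elements contains at most $dR^r$ points of $V$, and special subvarieties attain this order of magnitude. One expects every other subvariety to save a power of $R$. We prove this for \emph{every} box, as long as $V$ is not a product of curves.

\begin{thm}\label{thm:boxes}
There is an absolute constant $\delta>0$ with the following property. Let $V\subseteq\A^n_F$ be a subvariety of dimension $r$ and degree $d$ that is not a product of curves. Then, for all $D_1,\dots,D_n\in\DD$,
\[
\#\bigl(V\cap(\Sigma_{D_1}\times\dots\times\Sigma_{D_n})\bigr)\ll_{n,d}\bigl(\max_i h(D_i)\bigr)^{r-\delta}.
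\]
\end{thm}

Products of curves reduce at once to plane curves. Here our result falls short of the expected one, since we must allow a few exceptional discriminants.

\begin{thm}\label{thm:curves}
Let $C\subseteq\A^2_F$ be an integral curve of degree $d$ that is not special and has no constant coordinate. Let $\mathcal{E}_\delta(C,q)$ be the set of $D\in\DD(q)$ such that
\[
\#\bigl(C\cap(\Sigma_D\times\Sigma_{D'})\bigr)>q^{1/2-\delta}\quad\text{for some }D'\in\DD(q).
\]
\begin{enumerate}
\item There is an absolute constant $\delta>0$ such that $\#\mathcal{E}_\delta(C,q)\ll_d q^{5/12}$.
\item For every $\varepsilon>0$ there is $\delta=\delta(\varepsilon)>0$ such that $\#\mathcal{E}_\delta(C,q)\ll_{C,\varepsilon}q^{\varepsilon}$.
\end{enumerate}
\end{thm}

The difficulty in Theorem \ref{thm:boxes} is that a box over $\FF_q$ contains at most $q^{r/2+o(1)}$ points of $V$. This is the size of the best error term that the Weil conjectures can provide, so the Chebotarev method of \cite{CD} cannot see a single box. We use incidence geometry instead. From a box with too many points and one Hecke correspondence, we build a two-dimensional family of plane curves, many of which pass through many points of a grid. Interpolation then shows that a large part of some $\Sigma_D$ resembles a finite field: its elements $x$ satisfy a relation of small degree with $x^Q$, for a power $Q$ of $p$ close to $h(D)$. A second Hecke correspondence forces this relation to be modular. This produces an endomorphism that is too small to lie in $\mathcal{O}_D\setminus\ZZ$.

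Several of these ideas have a history. Intersecting a curve with its Hecke translate at a small split prime is Edixhoven's method \cite{Edixhoven,ER}. The passage from three variables to a family of curves goes back to Elekes and Szab\'o \cite{ES}. The interpolation is in the tradition of Stepanov's method and of list decoding with multiplicities, and it was prompted by Lewko's polynomial proof of the Szemer\'edi--Trotter theorem \cite{Lewko}; see also \cite{Zhi}. Lewko's bound requires $p$ to be large compared with the sets, whereas we must allow $p$ to be fixed. In that range, Hrushovski \cite{Hrushovski} suggested that subfields should account for all excess incidences. Finally, we obtain small split primes from the recent zero-free half-plane for Dirichlet $L$-functions \cite{QRH,Liu}. All three theorems use it, through Lemma \ref{lem:hecke} only.

One motivation for these bounds is the study of $\gcd(H_D(A),H_D(B))$ begun in \cite{CD2}. Let $A,B$ be non-constant regular functions on a smooth affine irreducible curve over $F$, related by no modular polynomial. By Theorem \ref{thm:curves}, the functions $H_D(A)$ and $H_D(B)$ have $O(q^{1/2-\delta})$ common prime factors for all but $O(q^\varepsilon)$ discriminants $D\in\DD(q)$. The multiplicative model for such a bound is due to Corvaja and Zannier \cite{CZ}. A second motivation is the heuristic of Shankar and Tsimerman \cite{ST}, according to which isogeny classes should behave like random sets under non-modular operations. Their application of the sum--product theorem uses addition and multiplication together. We find that each operation expands on its own.

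\begin{cor}\label{cor:expansion}
There is an absolute constant $\delta>0$ such that the following hold for all $p$ and all $D\in\DD$.
\begin{enumerate}
\item A rational function $f\in F(X,Y)$ that depends on both variables takes at least $h(D)^{1+\delta}$ values on $\Sigma_D\times\Sigma_D$, provided that $|D|$ is large in terms of $\deg f$.
\item Let $J$ be an arithmetic or geometric progression in $F$, or a coset of a subgroup of $F$ or of $F^\times$. If $\#J\leq h(D)^{1+\delta}$, then $\#(J\cap\Sigma_D)\ll h(D)^{1-\delta}$.
\end{enumerate}
\end{cor}

Here is the plan. Section \ref{sec:prep} collects background. Section \ref{sec:criterion} gives an effective criterion for a plane curve to be modular, and Section \ref{sec:incidence} contains the incidence theorem. Theorems \ref{thm:boxes} and \ref{thm:curves} are proved in Sections \ref{sec:boxes} and \ref{sec:curves}. In Section \ref{sec:end} we deduce Theorem \ref{thm:AO} and Corollary \ref{cor:expansion} and describe what remains open.

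\section{\textsc{Praeparatio} -- CM points, modular curves, and degrees}\label{sec:prep}

We start with Deuring's theory \cite[Chapter 13]{Lang}. Reduction modulo a prime above $p$ identifies the complex roots of $H_D$ with $\Sigma_D$. Hence $\mathrm{Pic}(\mathcal{O}_D)$ acts simply transitively on $\Sigma_D$, and $\Phi_\ell(x,\mathfrak{l}x)=0$ if $\mathfrak{l}$ is an invertible ideal of prime norm $\ell$. The map $x\mapsto x^p$ is the action of a prime above $p$. In particular, it permutes $\Sigma_D$, and $\Sigma_D$ is contained in $\FF_q$ as soon as it meets $\FF_q$. The class number formula and Siegel's theorem give
\begin{equation}\label{eq:classnumber}
|D|^{1/4}\ll h(D)\ll|D|^{1/2}\log|D|.
\end{equation}

For $y\neq0,1728$, let $E_y$ be the elliptic curve $Y^2+XY=X^3-(36X+1)/(y-1728)$, which has $j$-invariant $y$. If $y\in\FF_q$, let $t(y)$ be its trace of Frobenius over $\FF_q$. When $y\in\Sigma_D$, the Frobenius endomorphism generates a power of one of the two primes of $\mathcal{O}_D$ above $p$. So $t(y)$ is determined up to sign by $D$. It is even determined up to sign by $\QQ(\sqrt{D})$, except that the fields $\QQ(i)$ and $\QQ(\sqrt{-3})$ allow up to six values. Since $D$ divides $4q-t(y)^2$, the divisor bound gives
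\begin{equation}\label{eq:count}
\#\DD(q)\ll_\varepsilon q^{1/2+\varepsilon},\qquad
\#\{y\in\FF_q\text{ with a given CM field}\}\ll_\varepsilon q^{1/2+\varepsilon}.
\end{equation}
The number of supersingular elements of $\FF_q$ obeys the same bound.

Let $k\supseteq F$ be algebraically closed, let $x$ be transcendental over $k$, and let $p\nmid N$. By Igusa's theorem \cite{Igusa}, the polynomial $\Phi_N(x,T)$ is irreducible and separable over $k(x)$, and its Galois group is $\mathrm{SL}_2(\ZZ/N\ZZ)$ modulo scalars. This group is generated by elements of order dividing $N$. It therefore has no proper subgroup whose index is smaller than every prime factor of $N$. Consequently,
\begin{equation}\label{eq:igusa}
\parbox{0.82\textwidth}{this Galois group does not shrink under a field extension whose degree is smaller than every prime factor of $N$.}
\end{equation}
An integral curve in $\A^2_k$ is \emph{modular} if some $\Phi_N$ vanishes on it. By Kronecker's congruences, the modular curves are given by $\Phi_m(X^{p^i},Y)=0$ or $\Phi_m(X,Y^{p^i})=0$, with $p\nmid m$ and $i\geq0$. So the coordinates of a point on a modular curve of degree $d$ are linked by an isogeny of degree $mp^i\leq d$.

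Our analytic input is the theorem that \emph{no Dirichlet $L$-function has a zero with real part greater than $7/8$}; see \cite[Theorem 1.1]{QRH} and \cite[Corollary 14.1]{Liu}. It implies that dense subsets of $\Sigma_D$ contain many points linked by small isogenies.

\begin{lem}\label{lem:hecke}
There is an absolute constant $X_0$ with the following property. Let $D\in\DD$, let $s\geq2$ be an integer, let $\kappa\geq1$, and let $S\subseteq\Sigma_D$ satisfy $\#S\geq h(D)/\kappa$. Let
\[
X\geq\max\{X_0,(\log|D|)^{17},(2s\kappa)^2\}.
\]
Then there are distinct primes $\ell_1,\dots,\ell_s\neq p$ in $(X,2X]$, a set $S_0\subseteq\Sigma_D$ with $\#S_0\geq\#S/(2\kappa)^s$, and injections $S_0\to S$, $x\mapsto x_i$, such that $\Phi_{\ell_i}(x,x_i)=0$ for $i=1,\dots,s$.
\end{lem}

\begin{proof}
Put $\chi=(\frac{D}{\cdot})$. The zero-free half-plane and the explicit formula \cite[Chapter 19]{Davenport} give
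\[
\sum_{X<n\leq2X}\Lambda(n)\chi(n)\ll X^{7/8}\log^2(|D|X)\ll X^{7/8+2/17}.
\]
Primes dividing $D$ and proper prime powers contribute $O(X^{1/2}\log X)$ to $\sum_{X<n\leq 2X}\Lambda(n)$. Hence the number $m$ of primes $\ell\neq p$ in $(X,2X]$ with $\chi(\ell)=1$ is $\gg X/\log X$. For large $X_0$ we get $m\geq X^{1/2}\geq2s\kappa$.

Choose a prime $\mathfrak{l}$ of $\mathcal{O}_D$ above each such $\ell$. For $x\in\Sigma_D$, let $\nu(x)$ count the chosen $\mathfrak{l}$ with $\mathfrak{l}x\in S$. The mean of $\nu$ is at least $m/\kappa$. Since $\nu(\nu-1)\cdots(\nu-s+1)\geq\max\{\nu-s,0\}^s$, convexity shows that the left-hand side has mean at least $(m/2\kappa)^s$. Thus there are distinct $\mathfrak{l}_1,\dots,\mathfrak{l}_s$ for which $S_0=\bigcap_i\mathfrak{l}_i^{-1}S$ has at least $h(D)/(2\kappa)^s$ elements. We take $x_i=\mathfrak{l}_ix$.
\end{proof}

Note that $\Phi_{\ell_1\ell_2}(x_1,x_2)=0$ in the lemma. We end the section with three standard degree bounds.

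\begin{enumerate}
\item[(B1)] An affine variety of dimension $r$ and degree $e$ contains at most $eR^r$ points of a product of sets of size at most $R$. To see this, slice by a non-constant coordinate and use induction.
\item[(B2)] Let $\hu,\hv$ be the hyperplane classes on a product of two projective spaces, and consider a closed subset defined by forms of bidegree $(e,f)$. The sum of its irreducible components of codimension $c$ has multidegrees at most those of $(e\hu+f\hv)^c$. To see this, cut by $c$ general linear combinations of the forms, discarding before each cut the components that lie in the subset; compare \cite[\S12.3]{Fulton}. In particular, polynomials of degree at most $e$ in $m$ variables have at most $e^m$ isolated common zeros.
\item[(B3)] Let $f,g$ be polynomials in $a,b$ and possibly further variables, which we keep fixed. At a zero of $f$ where $f_b=\partial f/\partial b\neq0$, let $(a+\sigma,b(\sigma))$ be the formal branch of $f=0$. The coefficient of $\sigma^i$ in $g(a+\sigma,b(\sigma))$ is $g^{[i]}/f_b^{2i}$. Here $g^{[i]}$ is a polynomial that depends linearly on $g$, and $\deg g^{[i]}\leq\deg g+2i\deg f$ in any group of variables. Indeed, by induction on $i\geq 1$, the $i$-th coefficient of $b(\sigma)$ is $f_b^{1-2i}$ times a form of degree $2i-1$ in the Hasse derivatives of $f$.
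\end{enumerate}

\section{\textsc{Criterivm} -- recognising modular curves}\label{sec:criterion}

Criteria of the following kind appear in \cite{Edixhoven,ER}. We need one that involves two curves and is effective in their degrees. We obtain it from the Tate uniformisation.

\begin{prop}\label{prop:criterion}
Let $k\supseteq F$ be algebraically closed. Let $C,C'\subseteq\A^2_k$ be integral curves of degree at most $d$ with no constant coordinate. Let $N>1$ be an integer whose prime factors exceed $\max\{d,3\}$ and differ from $p$. Suppose that, in some extension of $k$, there are generic points $(x,y)$ of $C$ and $(x',y')$ of $C'$ such that $\Phi_N(x,x')=0$ and such that $E_y$ and $E_{y'}$ are geometrically isogenous. Then $C$ is modular.
\end{prop}

\begin{proof}
If one of the two curves is modular, so is the other. Suppose that neither is. Let $\Omega$ be the completed algebraic closure of $k((T))$, with valuation $v$, valuation ring $\mathcal{O}$, and maximal ideal $\mathfrak{m}$. For $j\in\Omega$ with $v(j)<0$, let $\xi_j$ be its Tate parameter. Two Tate curves are isogenous if and only if their parameters span the same line in the multiplicatively written $\QQ$-vector space $\Omega^\times\otimes\QQ$; see \cite{Tate}. The group $1+\mathfrak{m}$ is uniquely divisible, so
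\[
\mathcal{O}^\times\otimes\QQ=(k^\times\otimes\QQ)\times(1+\mathfrak{m}).
\]

By a \emph{cusp} of $C$ we mean a $k$-embedding $k(x,y)\to\Omega$ with $v(x)<0$. We give each cusp a type and an invariant.
\begin{enumerate}
\item[(I)] If $v(y)\geq0$, let $b\in k$ be the residue of $y$. The invariant is $v(y-b)/v(\xi_x)\in\QQ_{>0}$.
\end{enumerate}
If $v(y)<0$, write $\omega=\xi_y^{v(\xi_x)/v(\xi_y)}\xi_x^{-1}=(c,u)\in\mathcal{O}^\times\otimes\QQ$. Since $C$ is not modular, $\omega\neq1$.
\begin{enumerate}
\item[(II)] If $u\neq1$, the invariant is $v(u-1)/v(\xi_x)\in\QQ_{>0}$.
\item[(III)] If $u=1$, the invariant is the non-trivial element $c$ of $k^\times\otimes\QQ$.
\end{enumerate}
The invariant can be computed in an algebraic closure of the completion of $k(x,y)$, so it depends only on the corresponding pole of $x$. Thus only finitely many invariants occur. The same applies to $C'$.

Take any cusp of $C$. By \eqref{eq:igusa}, the polynomial $\Phi_N(x,T)$ is irreducible over $k(x,y)$. We can therefore extend the cusp to an embedding of $k(x,y,x',y')$ for which $\xi_{x'}=\xi_x^N$. This gives a cusp of $C'$.

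In type (I), the new cusp has type (I) too. We have $\Phi_m(y^{p^i},y')=0$ for some $i\in\ZZ$ and some $m$ prime to $p$. The ramification indices of the two maps $Y_0(m)\to Y(1)$ divide $12$, since they are indices of subgroups of groups $\mathrm{Aut}(E)/\{\pm1\}$. Hence $v(y'-b')/v(y-b)\in2^{\ZZ}3^{\ZZ}p^{\ZZ}$, where $b'$ is the residue of $y'$. So the invariant is divided by $N$, up to a factor in this group.

In types (II) and (III), the parameter $\xi_{y'}$ is a rational power of $\xi_y$, so $\omega$ is replaced by $\omega^N$. The type is again preserved. In type (II) the invariant is divided by $N$, because $v(u^N-1)=v(u-1)$. In type (III) it is raised to the $N$-th power.

The hypotheses are symmetric in $C$ and $C'$, so we can repeat this step indefinitely, alternating between the two curves. In each type this produces infinitely many distinct invariants, which is a contradiction.
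\end{proof}

\section{\textsc{Interpolatio} -- many incidences force a Frobenius relation}\label{sec:incidence}

In this section and the next, $K\geq2$ is an integer and $R\geq K^c$ for a sufficiently large absolute constant $c$. We write $a\lesssim b$ if $a\leq K^{O(1)}b$, with an absolute exponent that is independent of $c$. A quantity $\lesssim R^i$ is then negligible compared with a quantity $\gtrsim R^{i+1}$.

Call an integral hypersurface $W\subseteq\A^2_F\times\A^2_F$ \emph{degenerate} if, over some algebraically closed extension of $F$, it contains a product $\gamma\times\gamma'$ of two integral plane curves through a point that is generic in $W$ over $F$. For example, $x+x'=z+z'$ is degenerate. The hypersurface $x'=zx+z'$ is not, and it has $Q^3$ points in $\FF_Q^4$. The next proposition says that the equation $a^Q=a$ behind this example always has a counterpart.

\begin{prop}\label{prop:incidence}
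Let $A_1,\dots,A_4\subseteq F$ have at most $R$ elements each. Let $W$ be a non-degenerate integral hypersurface of degree at most $K$ that contains at least $R^3/K$ points of the grid $A_1\times\dots\times A_4$. Then there are a power $Q$ of $p$ with $R\lesssim Q\lesssim R$ and an integral plane curve $\Gamma$ of degree $\lesssim1$ such that $(a,a^Q)\in\Gamma$ for $\gtrsim R$ elements $a\in A_1$.
\end{prop}

\begin{proof}
Write $P=(x,x')$ and $L=(z,z')$ for the points of the two planes, and let $w(P,L)$ be an irreducible equation of $W$. By non-degeneracy, $w$ involves all four variables. If $w$ is a polynomial in the $p$-th power of a variable, we take that power as a new variable and apply Frobenius to the corresponding $A_i$. This preserves the hypotheses. The conclusion for the new sets implies the conclusion for the old ones, on taking $p$-th roots of the coefficients of $\Gamma$ if necessary. So we may assume that no partial derivative of $w$ is zero.

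\smallskip
\emph{Step 1: good points.} Let $W^\circ\subseteq W$ be the open set where $w_{x'}w_z\neq0$. For $(P,L)\in W^\circ$, let $\gamma_{P,L}$ be the unique component of $w(\cdot,L)=0$ through $P$, and let $\gamma'_{P,L}$ be the unique component of $w(P,\cdot)=0$ through $L$. They have formal parametrisations $P(\sigma)$ and $L(\tau)$, with $\sigma=x-x(P)$ and $\tau=z'-z'(L)$. Call $(P,L)\in W^\circ$ \emph{good} if $\gamma_{P,L}\times\gamma'_{P,L}\not\subseteq W$.

Suppose that the coefficient of $\sigma^i\tau^j$ in $w(P(\sigma),L(\tau))$ vanishes for all $i,j\leq K^2$. By B\'ezout's theorem, the coefficient of $\tau^j$ in $w(\cdot,L(\tau))$ then vanishes on $\gamma_{P,L}$ for all $j\leq K^2$. A second application of B\'ezout's theorem shows that $(P,L)$ is not good. Applying this at a generic point, we see that one of these coefficients is a non-zero rational function on $W$. As in (B3), its numerator has degree $\lesssim1$. By (B1), only $\lesssim R^2$ grid points of $W$ fail to be good. So the set $\mathcal{I}$ of good grid points has at least $R^3/2K$ elements.

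We record that
\begin{equation}\label{eq:isolated}
\text{if $(P,L)$ is good, then $P$ is isolated in }\{\tilde P:\{\tilde P\}\times\gamma'_{P,L}\subseteq W\}.
\end{equation}
Indeed, this set lies in the curve $w(\cdot,L)=0$ and does not contain $\gamma_{P,L}$. It is defined by equations of degree at most $K$. Hence a given curve arises as $\gamma'_{P,L}$, with $(P,L)$ good, for at most $K^2$ points $P$.

There are at most $KR^2$ curves $\gamma_{P,L}\times\{L\}$ with $(P,L)\in\mathcal{I}$. Call such a curve \emph{rich} if it contains at least $R/4K^2$ points of $\mathcal{I}$. The set $\mathcal{I}_1$ of points of $\mathcal{I}$ on rich curves has at least $R^3/4K$ elements.

\smallskip
\emph{Step 2: an auxiliary polynomial.} Put
\[
M=145K^7,\qquad \alpha=\lceil R\sqrt{6MK}\rceil\lesssim R,\qquad \beta=MK\lesssim1.
\]
We look for $\Theta\in F[x,x',z']$ of degree at most $\alpha$ in $P$ and at most $\beta$ in $z'$. Form $\Theta^{[i]}$ as in (B3), along the branches of $w(\cdot,L)=0$. We require $w(P,\cdot)$ to divide $\Theta^{[i]}(P,\cdot)$ for all $0\leq i<M$ and all $P\in A_1\times A_2$ with $w(P,\cdot)\neq0$. As $\Theta^{[i]}(P,\cdot)$ has degree less than $3\beta$, each pair $(i,P)$ imposes at most $3\beta K$ linear conditions. There are more than $\alpha^2\beta/2\geq3\beta KMR^2$ unknowns, so a non-zero $\Theta$ exists. It does not vanish on $W$, because $w$ involves $z$.

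At every $(P,L)\in\mathcal{I}$, the polynomial $\Theta(\cdot,L)$ vanishes to order at least $M$ along $\gamma_{P,L}$. Since $MR/4K^2>3RK\sqrt{MK}\geq\alpha K$, B\'ezout's theorem shows that $\Theta$ vanishes on every rich curve.

\smallskip
\emph{Step 3: a highly inseparable surface.} Assign each rich curve, together with its points in $\mathcal{I}_1$, to an irreducible component $Z$ of $W\cap\{\Theta=0\}$ that contains it. We only consider surfaces $Z$ that occur in this way; they meet $W^\circ$. The projection $W^\circ\to\A^3$ given by $(x,x',z')$ is \'etale. So $Z$ lies over the zero set of an irreducible factor $\theta_Z$ of $\Theta$, and $\theta_Z$ is a uniformiser of $W$ along $Z$. At most $K$ surfaces lie over each factor. Thus there are $\lesssim R$ surfaces, and the degrees $\alpha_Z$ of $\theta_Z$ in $P$ satisfy $\sum_Z\alpha_Z\lesssim R$. We now discard three groups of points of $\mathcal{I}_1$.

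(a) \emph{Points that are isolated in their fibre of the map from $Z$ to the $P$-plane.} Such points exist only if this map is dominant. The plane is normal, so by Zariski's main theorem the number of isolated points in a fibre is at most the degree of the map. These degrees add up to at most $K\beta$. We therefore discard $\lesssim R^2$ points. Every remaining point satisfies
\begin{equation}\label{eq:dual}
\{P\}\times\gamma'_{P,L}\subseteq Z.
\end{equation}

(b) \emph{Remaining points for which $Z$ does not dominate the $L$-plane.} By \eqref{eq:dual}, the curve $\gamma'_{P,L}$ is then the closure of the image of $Z$. For a given $Z$, there are at most $K^2$ choices of $P$ by Step 1, and at most $KR$ choices of $L$. Again we discard $\lesssim R^2$ points.

(c) \emph{Remaining points for which $Z$ has small inseparable degree over the $L$-plane.} Let $Q=Q_Z$ be the inseparable degree of $F(Z)/F(z,z')$. The generic point of $Z$ is a closed point of the smooth generic fibre of $W^\circ$ over the $L$-plane, with uniformiser $\theta_Z$. Each local factor of $F(Z)\otimes_{F(z,z')}\overline{F(z,z')}$ has length $Q$. Hence $\theta_Z$ vanishes to order exactly $Q$ at the corresponding points of the geometric generic fibre. It follows that $\theta_Z^{[Q]}$ does not vanish on $Z$. On the other hand, it vanishes on every rich curve in $Z$.

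By (B3), the bidegree of $\theta_Z^{[Q]}$ in $(P,L)$ is at most $(\alpha',\beta')=(\alpha_Z+2QK,\beta+2QK)$. We intersect in $\PP^2\times\PP^2$, where each rich curve has positive degree against $\hu$. The number of rich curves in $Z$ is at most
\[
K(\hu+\hv)(\alpha_Z\hu+\beta\hv)(\alpha'\hu+\beta'\hv)\,\hu
=K(\beta\beta'+\alpha_Z\beta'+\alpha'\beta)\lesssim\alpha_ZQ_Z.
\]
Here $\alpha_Z\geq1$, because $z'$ is not constant on $Z$. A rich curve contains at most $KR$ grid points. So the surfaces with $Q_Z\leq Q_0$ account for $\lesssim R^2Q_0$ points. We choose $Q_0\gtrsim R$ such that this number is at most $R^3/16K$, and discard these points.

At least $R^3/8K$ points remain. Since $Q_Z\leq[F(Z):F(z,z')]\leq K\alpha_Z$, there are $\lesssim1$ surfaces with $Q_Z>Q_0$, and they satisfy $Q_Z\lesssim R$. Fix one of them that carries $\gtrsim R^3$ of the remaining points, and put $Q=Q_Z>1$.

On $Z$, the function $x'$ is separable over $F(x,z,z')$, so $x$ has inseparable degree $Q$ over $F(z,z')$. The projection of $Z$ to the $(x,L)$-space therefore has an irreducible equation of the form $G(x^Q,L)=0$, of total degree at most $K(\alpha+\beta)$. The polynomial $G(Y,L)$ is irreducible, with
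\[
1\leq\deg_YG\lesssim1,\qquad\deg_LG\lesssim R.
\]
Each $P$ occurs in at most $KR$ good grid points. By \eqref{eq:dual}, we obtain a set $\mathcal{P}\subseteq A_1\times A_2$ of size $\gtrsim R^2$ and, for each $P\in\mathcal{P}$, a curve $\gamma'_P=\gamma'_{P,L}$, with $(P,L)$ good, such that
\[
G(Y_P,\cdot)\text{ vanishes on }\gamma'_P,\qquad\text{where }Y_P=x(P)^Q.
\]

\smallskip
\emph{Step 4: recovering $P$ from a jet.} One of $G_z$ and $G_{z'}$ is non-zero, since otherwise $G(x^Q,L)$ would be a $p$-th power. By (B2) in $\PP^1\times\PP^2$, this derivative vanishes on $\lesssim R$ of the curves $\{Y_P\}\times\gamma'_P$. We remove the corresponding $\lesssim R$ points from $\mathcal{P}$. On each of the other curves we have $G_z\,dz+G_{z'}\,dz'=0$ and $dz'\neq0$, so $G_z$ does not vanish identically there.

As $G$ is irreducible, $G(\cdot,L)$ is the zero polynomial for only finitely many $L$. Choose $\zeta\in F$ such that none of these $L$ has $z'=\zeta$, and such that each $\gamma'_P$ contains a point $(z_P,\zeta)$ with $G_z(Y_P,z_P,\zeta)\neq0$. Let $\mathcal{T}\subseteq\A^3\times\A^1$ be the set of $(\tilde P,Y;z)$ such that
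\begin{itemize}
\item $G(Y,z,\zeta)=0$ and $G_z(Y,z,\zeta)\neq0$, and
\item $w(\tilde P,\cdot)$ vanishes to order greater than $K^2$ along the branch of $G(Y,\cdot)=0$ at $(z,\zeta)$.
\end{itemize}
By (B3), $\mathcal{T}$ is open in the zero set of polynomials of bidegree at most $(e,f)$, with $e\lesssim1$ and $f\lesssim R$. It contains the points $t_P=(P,Y_P;z_P)$.

Each $t_P$ is isolated in $\mathcal{T}\cap\{z=z_P\}$. Indeed, $Y$ takes finitely many values on this set. For $Y=Y_P$, the branch belongs to $\gamma'_P$, so the second condition says that $\{\tilde P\}\times\gamma'_P\subseteq W$. Now \eqref{eq:isolated} applies. Consequently, every component of $\mathcal{T}$ through $t_P$ is either a point or a curve on which $z$ is not constant.

By (B2) in $\PP^3\times\PP^1$, there are at most $4e^3f\lesssim R$ isolated points and at most $e^3\lesssim1$ such curves. Each of the curves has degree at most $\Delta=3e^2f\lesssim R$ against the hyperplane class of $\PP^3$. One of them, say $\mathcal{T}_0$, contains $\gtrsim R^2$ of the points $t_P$.

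\smallskip
\emph{Step 5: the curve $\Gamma$.} At most $R$ points of $\mathcal{P}$ share their first coordinate. So there are $A'\subseteq A_1$ with $\#A'\gtrsim R$ and $\mu\gtrsim R$ such that each $a\in A'$ equals $x(P)$ for at least $\mu$ points $t_P\in\mathcal{T}_0$. The map $(x(\tilde P),Y)\colon\mathcal{T}_0\to\A^2$ sends these points to $(a,a^Q)$. The closure of its image is an integral curve $\Gamma$, say of degree $g$, and the map has degree at most $\Delta/g$ onto $\Gamma$. Passing to normalisations, we see that $\Gamma$ has at least $g\mu/\Delta$ branches at each of the points $(a,a^Q)$.

The multiplicities $m$ of the points of $\Gamma$ satisfy $\sum m(m-1)\leq g^2$. If $g\mu/\Delta\geq2$, this gives $\#A'\leq2(\Delta/\mu)^2\lesssim1$, which is false. Hence $g<2\Delta/\mu\lesssim1$, as required.
\end{proof}

\section{\textsc{Probatio prima} -- proof of Theorem \ref{thm:boxes}}\label{sec:boxes}

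We keep the conventions on $K$ and $R$. We first show that a set of CM points never satisfies the conclusion of Proposition \ref{prop:incidence}.

\begin{lem}\label{lem:nofrobenius}
Let $D\in\DD$ with $h(D)\leq R$ and $\log|D|\leq K$. Let $Q$ be a power of $p$ with $R/K\leq Q\leq RK$, and let $\Gamma$ be an integral plane curve of degree at most $K$. Then $S=\{x\in\Sigma_D:(x,x^Q)\in\Gamma\}$ has fewer than $R/K$ elements.
\end{lem}

\begin{proof}
Suppose not. Then no coordinate is constant on $\Gamma$. Lemma \ref{lem:hecke}, with $s=2$ and $X$ a fixed power of $K$, gives $N=\ell_1\ell_2\lesssim1$ with $\ell_i>\max\{K,3\}$ and $\ell_i\neq p$, and $\gtrsim R$ pairs $(x,x')\in S^2$ with $\Phi_N(x,x')=0$. For these pairs also $\Phi_N(x^Q,x'^Q)=0$. So the algebraic set
\[
\{(x,y,x',y')\in\Gamma\times\Gamma:\Phi_N(x,x')=\Phi_N(y,y')=0\}
\]
has $\gtrsim R$ points, of which $\lesssim1$ are isolated. It therefore contains a curve. Each coordinate has finite fibres on it, so Proposition \ref{prop:criterion} applies to a generic point of this curve. Hence $\Gamma$ is modular.

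Let $E$ be an elliptic curve with $j(E)\in S$. There is then an isogeny $E^{(Q)}\to E$ of degree at most $K$. Composing it with the Frobenius isogeny $E\to E^{(Q)}$, we obtain an endomorphism of degree at most $KQ<Q^2$ and of inseparable degree at least $Q$. It is not multiplication by an integer $m$, because on an ordinary curve the inseparable degree of $[m]$ is at most $|m|$. An element of $\mathcal{O}_D\setminus\ZZ$ has norm at least $|D|/4$, so $|D|\leq4KQ\lesssim R$. By \eqref{eq:classnumber}, we get $R/K\leq h(D)\lesssim R^{1/2}$, which is impossible.
\end{proof}

The relation $x+y=z$ shows that the usual passage from three variables to four can lead to a degenerate hypersurface. Inserting a Hecke correspondence prevents this.

\begin{lem}\label{lem:three}
Let $f\in F[x,y,z]$ have degree at most $K$, and let $V^\circ$ be the set where $f=0$ and $f_xf_yf_z\neq0$. Let $D_1,D_2\in\DD$ satisfy $h(D_i)\leq R$ and $\log|D_i|\leq K$, and let $A\subseteq F$ have at most $R$ elements. Then $V^\circ$ contains fewer than $R^2/K$ points of $\Sigma_{D_1}\times\Sigma_{D_2}\times A$.
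\end{lem}

\begin{proof}
Suppose not. On $V^\circ$, any two coordinates leave at most $K$ possibilities for the third. So each $y$ occurs in at most $KR$ of the points, and the set $S$ of those $y$ that occur in at least $R/2K$ of them satisfies $\#S\geq R/2K^2$. Lemma \ref{lem:hecke} gives $N=\ell_1\ell_2\lesssim1$ with $\ell_i>K^2$ and $\ell_i\neq p$, and $\gtrsim R$ pairs $(y,y')\in S^2$ with $\Phi_N(y,y')=0$. Thus
\[
\mathcal{W}=\{(x,y,z,x',y',z')\in V^\circ\times V^\circ:\Phi_N(y,y')=0\}
\]
contains $\gtrsim R^3$ points of $(\Sigma_{D_1}\times\Sigma_{D_2}\times A)^2$.

Any three of the coordinates $x,x',z,z'$ leave $\lesssim1$ possibilities for a point of $\mathcal{W}$. Hence $\mathcal{W}$ has pure dimension $3$, and the closure of its image under $(x,x',z,z')$ is a hypersurface of degree $\lesssim1$. Some irreducible component $W$ of this hypersurface contains $\gtrsim R^3$ points of $\Sigma_{D_1}^2\times A^2$. If $W$ is non-degenerate, then Proposition \ref{prop:incidence} contradicts Lemma \ref{lem:nofrobenius}, each being applied with a suitable fixed power of $K$ in place of $K$.

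So suppose that $W$ is degenerate, and let $\gamma\times\gamma'$ be a product as in the definition, over an algebraically closed field $k_0$. Take a generic point $((x,x'),(z_1,z_1'),(z_2,z_2'))$ of $\gamma\times\gamma'\times\gamma'$ over $k_0$. For $i=1,2$, the point $(x,x',z_i,z_i')$ is generic in $W$ over $F$, so it lifts to a point
\[
(x,y_i,z_i,x',y_i',z_i')\in\mathcal{W}.
\]
In particular, each of $x,x',z_i,z_i'$ is algebraic over the other three. It follows that $x$ is transcendental over the algebraic closure $k$ of $k_0(z_1,z_1',z_2,z_2')$, and that $z_2$ is transcendental over $k_0(x,z_1)$.

Over $k$, each of $y_1,y_2,y_1',y_2'$ generates a field with the same algebraic closure as $k(x)$. So $(y_1,y_2)$ and $(y_1',y_2')$ are generic points of plane curves $C$ and $C'$ over $k$ with no constant coordinate. The curve $C$ is the projection of a component of $f(X,Y_1,z_1)=f(X,Y_2,z_2)=0$, so its degree is at most $K^2$. The same holds for $C'$. Since $\Phi_N(y_i,y_i')=0$ for $i=1,2$, Proposition \ref{prop:criterion} shows that $C$ is modular. Then $y_2$ is algebraic over $F(y_1)$, hence over $F(x,z_1)$. But $z_2$ is algebraic over $F(x,y_2)$, so it is algebraic over $F(x,z_1)$. This is a contradiction.
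\end{proof}

We arrive at a bound for hypersurfaces in which only two sides of the box need to consist of CM points.

\begin{thm}\label{thm:hypersurface}
There is an absolute constant $\eta\in(0,1)$ with the following property. Let $f\in F[X_1,\dots,X_n]$ be irreducible of degree $d$ and involve $X_1$, $X_2$, and $X_3$. Let $A_1,\dots,A_n\subseteq F$ have at most $R$ elements each, with $A_1=\Sigma_{D_1}$ and $A_2=\Sigma_{D_2}$ for some $D_1,D_2\in\DD$. Then $f$ has $O(d^2R^{n-1-\eta})$ zeros in $A_1\times\dots\times A_n$, with an absolute implied constant.
\end{thm}

\begin{proof}
Take $c>1$ large enough for Lemma \ref{lem:three}, and put $\eta=1/c$ and $K=\lfloor R^\eta\rfloor$. If $R$ is bounded or $d>K$, the result follows from (B1). So we may assume that $d\leq K$ and, by \eqref{eq:classnumber}, that $\log|D_i|\leq K$.

Frobenius permutes each $\Sigma_D$. As in the proof of Proposition \ref{prop:incidence}, we may therefore assume that the first three partial derivatives of $f$ are non-zero. By (B1), one of them vanishes at no more than $3d^2R^{n-2}$ of the zeros. To count the other zeros, we fix $X_4,\dots,X_n$ and apply Lemma \ref{lem:three}. This gives at most $R^{n-1}/K$ of them.
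\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:boxes}]
Put $R=\max_ih(D_i)$. After permuting the coordinates, $X_1,\dots,X_r$ are algebraically independent on $V$. For each $j>r$, let $f_j(X_1,\dots,X_r,X_j)$ be the irreducible polynomial that vanishes on $V$. It involves $X_j$ and has degree at most $d$.

If every $f_j$ involved only two variables, we could group the coordinates according to the element of $\{X_1,\dots,X_r\}$ over which they are algebraic. Then $V$ would lie in a product of $r$ integral curves, and so would be equal to it. Hence some $f_j$ involves at least three variables. By Theorem \ref{thm:hypersurface}, it has $O_d(R^{r-\eta})$ zeros in the relevant box.

By (B1), there are $O_{n,d}(R^{r-1})$ points of $V$ in the box at which the leading coefficient of some $f_i$ in $X_i$ vanishes. Any other point of $V$ is determined by its first $r$ coordinates up to $d^n$ possibilities. The theorem follows with $\delta=\eta$.
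\end{proof}

\section{\textsc{Probatio altera} -- proof of Theorem \ref{thm:curves}}\label{sec:curves}

We need two facts about a non-modular plane curve. The first is a quantitative form of the isogeny argument in \cite[Section 4]{CD}, and it follows the usual proof of the effective Sato--Tate theorem.

\begin{lem}\label{lem:traces}
Let $C'\subseteq\A^2_F$ be an integral non-modular curve of degree $e$ with no constant coordinate. The number of $(y_1,y_2)\in C'\cap(\FF_q\setminus\{0,1728\})^2$ with $t(y_1)=\pm t(y_2)$ is $O(e^2q^{9/10})$, with an absolute implied constant.
\end{lem}

\begin{proof}
If $C'$ is not defined over $\FF_q$, it has at most $e^2$ points in $\FF_q^2$. Otherwise, let $U$ be its smooth locus with the points $y_i\in\{0,1728\}$ removed. The genus of $U$, its number of punctures, and the number of removed points are $O(e^2)$. Let $\mathcal{V}_i$ be the $\ell$-adic local system on $U$ attached to $E_{y_i}$, for a prime $\ell\neq p$.

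Each $\mathcal{V}_i$ has geometric monodromy group $\mathrm{SL}_2$, by Igusa's theorem. We claim that their sum has group $\mathrm{SL}_2\times\mathrm{SL}_2$. Otherwise, by Goursat's lemma, they become geometrically isomorphic on a finite cover. The isomorphism is unique up to a scalar and the determinants agree, so it is Galois equivariant over a finite extension of $\FF_q(U)$. By the isogeny theorem over function fields \cite[Chapitre XII, Th\'eor\`eme 2.5]{MB}, the curves $E_{y_1}$ and $E_{y_2}$ are then geometrically isogenous. This contradicts the hypothesis.

The conductors of the $E_{y_i}$ are bounded by their minimal discriminants, so they have degree $O(e)$. At any point, the breaks of $\mathrm{Sym}^a\mathcal{V}_1\otimes\mathrm{Sym}^b\mathcal{V}_2$ are bounded by those of $\mathcal{V}_1\oplus\mathcal{V}_2$. Write $t(y_i)=2\sqrt{q}\cos\vartheta_i$ and $u_a(\vartheta)=\sin((a+1)\vartheta)/\sin\vartheta$. Deligne's theorem \cite{Deligne} and the Grothendieck--Ogg--Shafarevich formula give
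\[
\sum_{U(\FF_q)}u_a(\vartheta_1)u_b(\vartheta_2)\ll(a+1)(b+1)e^2\sqrt{q}\qquad\text{for }(a,b)\neq(0,0).
\]

For even $M\geq2$, consider $\mathcal{K}_\pm=\bigl(\sum_{a<M}(\pm1)^au_a(\vartheta_1)u_a(\vartheta_2)\bigr)^2\geq0$. This virtual character contains the trivial character $M$ times, and its constituents have total dimension at most $M^6$. So its sum over $U(\FF_q)$ is $O(Meq+M^6e^2\sqrt{q})$. The identity $u_a^2+u_{a+1}^2-2u_au_{a+1}\cos\vartheta=1$ gives $u_a^2+u_{a+1}^2\geq1/2$. Hence $\mathcal{K}_\pm\geq M^2/16$ wherever $t(y_1)=\pm t(y_2)$. We conclude by taking $M\asymp q^{1/10}$.
\end{proof}

For an ordinary curve $E_y$, the Galois action on the \'etale $p$-adic Tate module is a character with values in $\ZZ_p^\times$. Let $\psi_y$ be its $p$-adic logarithm. For $y\in\FF_q$, its value at Frobenius is $\log_p\lambda(y)$, where $\lambda(y)\in\ZZ_p^\times$ is the unit root of $T^2-t(y)T+q$. This value depends only on $\pm t(y)$.

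\begin{lem}\label{lem:index}
Let $C'$ be as in Lemma \ref{lem:traces}, defined over $\FF_{q_1}$, with generic point $(y_1,y_2)$. The image of the absolute Galois group of $F(C')$ under $\psi_{y_1}-\psi_{y_2}$ has index at most $(eq_1)^{O(1)}$ in $\ZZ_p$.
\end{lem}

\begin{proof}
Choose a power $q_2$ of $q_1$ with $(eq_1)^{c}\leq q_2\leq(eq_1)^{c+1}$, where $c$ is a large absolute constant. By Weil's bound, Lemma \ref{lem:traces}, and \eqref{eq:count}, there are at least $q_2/2$ smooth points in $C'(\FF_{q_2})$ whose coordinates are ordinary, differ from $0$ and $1728$, and have distinct CM fields.

At such a point, let $\lambda_1,\lambda_2$ be the two unit roots. The conjugates of $\lambda_1/\lambda_2$ have three different $p$-adic valuations, so this ratio generates the compositum of the two CM fields. By \eqref{eq:count}, each value of the ratio occurs at $O(eq_2^{3/4})$ points. So the ratio takes more than $p$ values. Two distinct values $\lambda_1/\lambda_2$ and $\lambda_1'/\lambda_2'$ then lie in the same coset of $1+2p\ZZ_p$, a group on which $\log_p$ is an isometry.

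Suppose that the image in the statement lies in $p^j\ZZ_p$. Then $\log_p(\lambda_1/\lambda_2)$ is constant modulo $p^j$ on our points, so $\lambda_1\lambda_2'-\lambda_2\lambda_1'\in p^j\ZZ_p$. This is a non-zero algebraic integer of degree at most $16$, and its conjugates have absolute value at most $2q_2$. Hence $p^j\leq(2q_2)^{16}$.
\end{proof}

We now amplify each exceptional discriminant into many points on a curve with many coordinates, in the manner of the classical high-moment estimates for character sums.

\begin{proof}[Proof of Theorem \ref{thm:curves}]
Fix $s\geq2$ and $\delta>0$, and put $X=q^{5\delta}$. We may assume that $q$ is large in terms of $d$, $s$, and $\delta$; in particular, $X>\max\{d^s,3\}$. For distinct primes $\ell_1,\dots,\ell_s\neq p$ in $(X,2X]$, define $Z_{\boldsymbol\ell}\subseteq\A^{2s+1}$ by
\[
\Phi_{\ell_i}(x,x_i)=0,\qquad(x_i,y_i)\in C\qquad(i=1,\dots,s).
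\]
This is a curve of degree $X^{O_s(1)}$, possibly reducible, on which every coordinate has finite fibres. Let $\nu_{\boldsymbol\ell}$ be the number of its $\FF_q$-points for which $y_1,\dots,y_s$ lie in a common set $\Sigma_{D'}$.

Let $D\in\mathcal{E}_\delta(C,q)$, with $D'$ as in the definition. The set $S$ of first coordinates of points of $C\cap(\Sigma_D\times\Sigma_{D'})$ has at least $q^{1/2-\delta}/d$ elements. Lemma \ref{lem:hecke}, with $\kappa=q^{2\delta}$, provides a tuple $\boldsymbol\ell$ and at least $q^{1/2}X^{-s}$ points counted by $\nu_{\boldsymbol\ell}$ with $x\in\Sigma_D$. Different $D$ give different points. Therefore
\begin{equation}\label{eq:amplify}
\#\mathcal{E}_\delta(C,q)\leq X^{2s}q^{-1/2}\max_{\boldsymbol\ell}\nu_{\boldsymbol\ell}.
\end{equation}

To prove (1), take $s=2$. On each component of $Z_{\boldsymbol\ell}$ we have $\Phi_{\ell_1\ell_2}(x_1,x_2)=0$. Since $C$ is not modular, Proposition \ref{prop:criterion} shows that the image of the component under $(y_1,y_2)$ is not modular either. Lemma \ref{lem:traces} gives $\nu_{\boldsymbol\ell}\leq X^{O(1)}q^{9/10}$. So $\#\mathcal{E}_\delta(C,q)\leq q^{2/5+O(\delta)}$, which proves (1) for small $\delta$.

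To prove (2), we let $q$ be large in terms of $C$ as well, and we allow implied constants to depend on $C$; the exponents will not. Let $m$ be the least positive integer with $p^m\geq q^{1/s}$. The components of $Z_{\boldsymbol\ell}$ that are not defined over $\FF_q$ contain $X^{O_s(1)}$ points over $\FF_q$. Let $Z$ be any other component. Let $U\subseteq Z$ be the set of smooth points at which all $y_i$ are ordinary and different from $0$ and $1728$. Its complement has $X^{O_s(1)}$ points.

For $\mathbf{a}\in(\ZZ/p^m\ZZ)^s$ with $\sum_ia_i=0$, consider the character
\[
\chi_{\mathbf{a}}=\exp\Bigl(2\pi\sqrt{-1}\,p^{-m}\sum_ia_i\psi_{y_i}\Bigr)
\]
of the fundamental group of $U$. At a point of $U$ counted by $\nu_{\boldsymbol\ell}$, all the $\psi_{y_i}$ take the same value at Frobenius. By orthogonality, the number of such points is at most
\begin{equation}\label{eq:orthogonality}
p^{-m(s-1)}\sum_{\mathbf{a}}\Bigl|\sum_{P\in U(\FF_q)}\chi_{\mathbf{a}}(\mathrm{Frob}_P)\Bigr|.
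\end{equation}

On the $j$-line, $\psi_y$ modulo $p^m$ factors through the Igusa cover of level $p^m$, whose degree and genus are $p^{O(m)}$ \cite[\S12.9]{KM}. So the characters of this cover have conductors of degree $p^{O(m)}$. The conductor of the pullback of a character is bounded by the pullback of its conductor. If $\chi_{\mathbf{a}}$ is geometrically non-trivial, Weil's bound therefore shows that the inner sum in \eqref{eq:orthogonality} is at most $X^{O_s(1)}p^{O(m)}\sqrt{q}$. The exponent $O(m)$ does not depend on $s$.

We claim that $\chi_{\mathbf{a}}$ is geometrically trivial for only $X^{O_s(1)}$ vectors $\mathbf{a}$. Fix an index $i$. Put $\mathcal{M}=F(Z)$, and let $\mathcal{M}_i$ be the subfield generated over $F$ by $x$ and by the $x_j,y_j$ with $j\neq i$. By Igusa's theorem for the level $\ell_1\cdots\ell_s$, adjoining these $x_j$ to $F(x)$ does not change the Galois group of $\Phi_{\ell_i}(x,T)$. Adjoining the $y_j$ is an extension of degree at most $d^{s-1}<\ell_i$, so it does not change it either, by \eqref{eq:igusa}. Hence some automorphism $g$ of $\overline{\mathcal{M}}$ over $\mathcal{M}_i$ moves $x_i$. Then
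\[
\Phi_{\ell_i^2}(x_i,gx_i)=0\quad\text{and}\quad(gx_i,gy_i)\in C.
\]
By Proposition \ref{prop:criterion}, the curve $C'$ with generic point $(y_i,gy_i)$ is not modular. It comes from one of the at most $d^2$ components of the curve $\{\Phi_{\ell_i^2}(x,x')=0\}\subseteq C\times C$. So it has degree $X^{O(1)}$ and is defined over a field whose size is bounded in terms of $C$.

Suppose that $\chi_{\mathbf{a}}$ is geometrically trivial. Then $\sum_ja_j\psi_{y_j}\equiv0\bmod p^m$ on the absolute Galois group of $\mathcal{M}$. We conjugate this relation by $g$ and subtract. This gives
\[
a_i(\psi_{y_i}-\psi_{gy_i})\equiv0\bmod p^m
\]
on the absolute Galois group of $\mathcal{M}\cdot g\mathcal{M}$. This field has degree $X^{O_s(1)}$ over $F(C')$. By Lemma \ref{lem:index}, the image of its Galois group under $\psi_{y_i}-\psi_{gy_i}$ has index $X^{O_s(1)}$ in $\ZZ_p$. So there are $X^{O_s(1)}$ possibilities for $a_i$. As $i$ was arbitrary, the claim follows.

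We bound the geometrically trivial terms in \eqref{eq:orthogonality} by $\#U(\FF_q)$ and sum over the components. This gives
\[
\nu_{\boldsymbol\ell}\ll X^{O_s(1)}\bigl(q\,p^{-m(s-1)}+p^{O(m)}\sqrt{q}\bigr)\ll X^{O_s(1)}q^{1/2+O(1/s)}.
\]
By \eqref{eq:amplify}, we obtain $\#\mathcal{E}_\delta(C,q)\ll q^{O_s(\delta)+O(1/s)}$. Part (2) follows on choosing first $s$ and then $\delta$ in terms of $\varepsilon$.
\end{proof}

\section{\textsc{Peroratio}}\label{sec:end}

It remains to deduce the other two statements of the introduction.

\begin{proof}[Proof of Theorem \ref{thm:AO}]
Suppose that $V$ is special. On each of its $r$ factors, any two coordinates are linked by an isogeny of degree at most $d$. The ratio of their discriminants therefore takes $O_d(1)$ values. So $\mathcal{N}(V,q)\ll_{n,d}(\#\DD(q))^r$, and (1) follows from \eqref{eq:count}.

Suppose that $V$ is not special. By the Lang--Weil estimate, $V(\FF_q)$ has $(1+o(1))q^r$ points, and $o(q^r)$ of them have a supersingular coordinate. These estimates are uniform for fixed $n$ and $d$. The other points lie in CM boxes with sides of size $O(q^{1/2}\log q)$. If $V$ is not a product of curves, (2) follows from Theorem \ref{thm:boxes}.

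Otherwise, two coordinates of one factor, say $X_1$ and $X_2$, map $V$ dominantly to a non-special plane curve $C$ of degree at most $d$. Take $\delta$ as in Theorem \ref{thm:curves}~(1). The number of points of $V(\FF_q)$ with $X_1\in\Sigma_D$ for some $D\in\mathcal{E}_\delta(C,q)$ is
\[
O(q^{r-1}\cdot q^{5/12}\cdot q^{1/2}\log q)=o(q^r).
\]
A box over $\FF_q$ with $D_1\notin\mathcal{E}_\delta(C,q)$ contains $O(q^{r/2-\delta}(\log q)^{r-1})$ points of $V$. This proves (2), with a smaller $\delta$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:expansion}]
Put $h=h(D)$ and $\delta=\eta/4$, with $\eta$ as in Theorem \ref{thm:hypersurface}. Then $(1+\delta)(2-\eta)\leq2-2\delta$.

For (1), write $f=f_1/f_2$ in lowest terms, and suppose that its set of values $A$ has fewer than $h^{1+\delta}$ elements. The polynomial $f_1-Zf_2$ is irreducible and involves all three variables. It has at least $h^2-h\deg f$ zeros in $\Sigma_D\times\Sigma_D\times A$. Theorem \ref{thm:hypersurface} bounds this number by $O_{\deg f}(h^{2-2\delta})$. So $h$, and hence $|D|$, is bounded in terms of $\deg f$.

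For (2), apply Theorem \ref{thm:hypersurface} to $X+Y-Z$ with third set $J+J$, or to $XY-Z$ with third set $J\cdot J$. The third set has at most $2h^{1+\delta}$ elements, so $\#(J\cap\Sigma_D)^2\ll h^{2-2\delta}$.
\end{proof}

Two questions are left open. The first is the size of the gap in Theorem \ref{thm:AO}. Our $\delta$ is small, whereas the heuristic of \cite{ST} suggests that $\mathcal{N}(V,q)=q^{\min\{r,n/2\}+o(1)}$ when $V$ lies in no proper special subvariety.

The second is whether the exceptional set in Theorem \ref{thm:curves} is empty for small $\delta$ and large $q$. We expect that it is, but neither of our methods can show this. A single curve does not provide the two-dimensional family that Proposition \ref{prop:incidence} requires, and the error term $\sqrt{q}$ in Weil's bound is as large as one set $\Sigma_D$. By Theorem \ref{thm:boxes}, this question about plane curves is all that remains of the expected power saving for CM boxes over $\FF_q$, in any dimension.

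\end{document}
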